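# How many simultaneous folds does an origami construction need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alperin proved that single-fold origami constructs exactly the numbers obtained by square and cube roots. We study origami with $k$ simultaneous folds. For every number expressible by radicals we determine the least possible $k$ up to an absolute constant factor: it is $\Theta(\log p)$, where $p$ is the largest prime dividing the order of the Galois group. The previous upper bounds were linear in $p$. We also show that two folds give the real roots of every equation of degree at most $10$, and that $k$ folds do so up to degree $4k-2$. The previous bounds were $7$ and $k+2$.

## 1. Known and new results

Let $\mathcal O_k\subset\mathbb C$ be the field of numbers constructible from $0$ and $1$ with at most $k$ simultaneous folds in each step, and put $K_k=\mathcal O_k\cap\mathbb R$. Let $M(B)$ be the smallest subfield of $\mathbb C$ containing all $p$-th roots of its elements for every prime $p\le B$. Alperin's main theorem [1, Theorem 5.2] says that $\mathcal O_1=M(3)$.

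For $k\ge2$, the best earlier results known to me are these.

- **General equations.** Alperin and Lang [2] proved that $k$ folds give the real roots of every real equation of degree at most $k+2$. See also Chow and Fan [5] for constructions with unboundedly many creases.
- **Two folds.** Nishimura [10] solved all quintics. König and Nedrenco [8] solved generic septics, and constructed all solvable Galois extensions of $\mathbb Q$ of degree $2^a3^b5^c7^d$.
- **Angles and polygons.** Lucero [9] showed that $k$ folds divide any angle into $m$ equal parts if every prime factor of $m$ is at most $k+2$. They construct the regular $n$-gon if the same holds for $\varphi(n)$.

For an algebraic number $\alpha$, let $\kappa(\alpha)$ be the least $k$ with $\alpha\in\mathcal O_k$.

**Theorem 1.** *Let $\alpha\notin\mathbb Q$ be algebraic, let $\Gamma$ be the Galois group of its minimal polynomial, and let $p$ be the largest prime dividing $|\Gamma|$.*

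1. *We have $\kappa(\alpha)\ge\frac16\log_2p$.*
2. *If $\Gamma$ is solvable, then $\kappa(\alpha)\le3\lceil\log_2p\rceil$. Moreover $\kappa(\alpha)\le(1+o(1))\log_2p$ as $p\to\infty$, uniformly in such $\alpha$.*
3. *For $m\ge2$, all $m$-th roots of any given complex number can be constructed with $3\lceil\log_2m\rceil$ folds, and with $(1+o(1))\log_2m$ folds. In particular this many folds divide any angle into $m$ equal parts.*

Write $\mathbb Q^{\rm solv}$ for the field of numbers expressible by radicals. The proof gives the following extension of Alperin's theorem:
$$M\big(2^{(1-o(1))k}\big)\ \subseteq\ \mathcal O_k\cap\mathbb Q^{\rm solv}\ \subseteq\ M(64^k).$$
In particular, the regular $n$-gon needs $\Theta(\log p)$ folds, where $p$ is the largest prime factor of $\varphi(n)$. For $p$ near $10^6$, sixty folds suffice, where the earlier bound was about a million.

**Theorem 2.** *For $k\ge2$, every real root of a nonzero polynomial of degree at most $10$ over $K_k$ lies in $K_k$. One two-fold operation, together with single folds, suffices.*

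**Theorem 3.** *Every real root of a nonzero polynomial of degree at most $4k-2$ over $K_k$ lies in $K_k$.*

Neither theorem has a genericity hypothesis.

## 2. The model

We use the model of [2]. The paper is the whole plane, and $F_a$ denotes reflection in the line $a$. A *$k$-fold operation* determines $k$ unknown lines, the creases, by finitely many *alignments*. For creases $a,b$ and previously constructed points $P,P'$ and lines $L,L'$, the alignments are:

- (i) $P\in a$;
- (ii) $a\perp L$, or $a\perp b$;
- (iii) $F_a(P)\in L$;
- (iv) $F_a(P)\in b$;
- (v) $F_a(b\cap L')\in L$;
- (vi) $a\cap L=b\cap L$;
- (vii) $F_a(L)=b$, or $F_a(P)\in F_b(L)$, or $F_a(P)=F_b(P')$, or $F_a(L)=F_b(L')$.

The intersections in (v) and (vi) must be single points. Type (vi) is the incidence used in the proof of the bound $k+2$ (see [9, §2]). The others are the two-fold alignments of [2].

The field $\mathcal O_k$ is generated by Alperin's single-fold axioms and the $j$-fold operations with $2\le j\le k$. Our results do not depend on the finer conventions about which operations are admissible.

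- The lower bound allows *any isolated real solution* of any finite set of alignments.
- The constructions use only *regular* operations. These have exactly two equations per crease, finitely many real solutions, and nonzero Jacobian at the solution used. In particular, no alignment can be omitted.

We use the following consequences of the single-fold constructions in [1]. We have $\mathcal O_k=K_k(i)$. A point or line is constructible exactly when it is defined over $K_k$. Every equation of degree at most $4$ over $\mathcal O_k$ can be solved in $\mathcal O_k$ by single folds. These facts, and all our constructions, remain valid if further initial points are given.

## 3. The lower bound

An isolated real solution need not be isolated over $\mathbb C$, so Bézout's theorem does not apply directly. We use a standard deformation from real algebraic geometry (compare [3]).

**Lemma 4.** *Let $x^*\in\mathbb R^r$ be an isolated real solution of finitely many equations of degree at most $4$ over a field $F\subset\mathbb R$. Then $[F(x^*):F]\le8^r$.*

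*Proof.* The sum $G$ of the squares of the equations has degree at most $8$ and a strict local minimum at $x^*$. Hence, as $\varepsilon\to0^+$, the function $G+\frac\varepsilon9\sum x_j^9$ has local minima $x_\varepsilon\to x^*$. They satisfy
$$\varepsilon x_j^8+\partial_jG=0\qquad(1\le j\le r).$$

Regard $\varepsilon$ as an indeterminate. Since $\deg\partial_jG\le7$, the quotient of $F[\varepsilon^{\pm1}][x]$ by these relations is spanned over $F[\varepsilon^{\pm1}]$ by the $8^r$ monomials with all exponents below $8$. By Cayley–Hamilton, each $u\in F[x]$ satisfies in this quotient a monic polynomial of degree $8^r$ over $F[\varepsilon^{\pm1}]$.

Multiply that polynomial by a power of $\varepsilon$ to obtain $\Psi\in F[\varepsilon,T]$ with $\Psi(0,T)\ne0$. Letting $\varepsilon\to0$ in $\Psi(\varepsilon,u(x_\varepsilon))=0$ shows that $u(x^*)$ is algebraic of degree at most $8^r$. Apply this first to the coordinates and then to a primitive element. ∎

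*Proof of Theorem 1(1).* The reflection $F_a$ acts on homogeneous coordinates of points and lines by matrices quadratic in the coordinates of $a$. The homogeneous coordinates of $b\cap L'$ are linear in those of $b$. Thus, in affine charts near a solution, every alignment is given by equations of degree at most $4$.

By Lemma 4 with $r\le2k$, every $\alpha\in\mathcal O_k$ lies in a tower over $\mathbb Q$ with steps of degree at most $64^k$. Take the normal closures of the fields in the tower. Each is a compositum of splitting fields of polynomials of degree at most $64^k$ over the preceding one. So every prime dividing $|\Gamma|$ is at most $64^k$. ∎

The same bound applies to division of angles by a prime $p$. Indeed, $(2+i)/(2-i)$ has modulus $1$ and is not a $p$-th power in $\mathbb Q(i)$, so its $p$-th roots have degree $p$ over $\mathbb Q(i)$.

## 4. Radicals with logarithmically many folds

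A *chain for $m\ge2$* is a sequence of distinct positive integers from $1$ to $m$ in which each term after the first is $2u$ or $u-v$ for earlier terms $u,v$.

**Lemma 5.** *If a chain for $m$ has $d$ doublings and $s$ subtractions, then $1+d+3s$ folds suffice to extract $m$-th roots. If every subtraction has $v=1$, then $1+d+2s$ folds suffice.*

*Proof.* We treat argument and modulus separately. Each construction has a crease $a_u$ for every term $u$, and some auxiliary creases. The crease $a_1$ receives one alignment, every later crease receives two, and one final alignment closes the system.

**Dividing an angle $\theta>0$.** By bisecting repeatedly beforehand and doubling afterwards, we may assume that $\theta$ is as small as we wish. Require each $a_u$ to pass through $0$. If its inclination is $\theta_u$ modulo $\pi$, then $F_{a_u}(1)=e^{2i\theta_u}$.

- For a doubling, require $F_{a_u}(1)\in a_{2u}$. Then $\theta_{2u}=2\theta_u$.
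- For a subtraction, add a crease $c$ with $c\perp a_u$ and $F_{a_v}(1)\in c$. It meets the unit circle at $e^{2i\theta_v}$ and $e^{2i(\theta_u-\theta_v)}$. Require $F_{a_{u-v}}(1)\in c$. Then $\theta_{u-v}$ is $\theta_u-\theta_v$ or $\theta_v$.

Finally require $e^{i\theta}\in a_m$. On each of the finitely many branches this says $j\theta_1\equiv\theta\pmod\pi$ for an integer $j$. Since $\theta\notin\pi\mathbb Z$, there are finitely many solutions.

One solution is $\theta_u=u\theta/m$. There no crease $c$ is tangent to the circle, because $u-v\ne v$ and $\theta$ is small. So every crease after $a_1$ is cut out transversally, given its predecessors. The remaining equation is $m\theta_1=\theta$. Hence the operation is regular.

**Taking the root of $\rho>0$.** Require $a_1$ to have slope $-1$, so that it crosses both coordinate axes at the same unknown coordinate $x$. We arrange that $a_u$ crosses a designated axis at $x^u$. The axes may be interchanged in the following rules.

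- For a doubling, suppose that $a_u$ crosses at $(t,0)$. Require $a_{2u}$ to cross the $X$-axis at the same point and to fold $(0,-1)$ onto $Y=1$. It is then the line $tX+Y=t^2$, which crosses the other axis at $t^2$.
- For a subtraction, suppose that $a_u$ crosses at $(t,0)$ and $a_v$ at $(0,t')$. Add the crease $c$ through $(-1,0)$ and $(0,t')$. Let $a_{u-v}$ be perpendicular to $c$ and pass through $(t,0)$. It crosses the $Y$-axis at $t/t'$. If the two inputs lie on the same axis, first transfer one to the other axis by a crease of slope $-1$. This is unnecessary when $v=1$.

Finally require $a_m$ to pass through the point with coordinate $\rho$ on its designated axis. The value $x=0$ is impossible, since $a_2$ would coincide with the axis it must cross. For $x\ne0$ every later crease is determined uniquely and transversally, and the remaining equation is $x^m=\rho$. So this operation is regular too. Counting creases gives the stated bounds. ∎

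*Proof of Theorem 1(3).* In the sequences below we delete repeated terms and stop on reaching $m$.

Put $r=\lceil\log_2m\rceil$. The number $\lceil m/2^j\rceil$ is $2\lceil m/2^{j+1}\rceil$ or one less. This gives a chain with at most $r$ doublings and at most $r-1$ subtractions, all with $v=1$. So $3r$ folds suffice.

For the asymptotic bound we adapt Brauer's method for addition chains [4]. First produce all positive integers up to $2^w$ in at most $2^w$ steps. Then use
$$\lceil m/2^{wj}\rceil=2^w\lceil m/2^{w(j+1)}\rceil-v_j,\qquad0\le v_j<2^w.$$
By Lemma 5, $\log_2m+O(2^w+(\log m)/w)$ folds suffice. Take $w=\lceil\frac12\log_2\log_2m\rceil$. ∎

*Proof of Theorem 1(2).* By part (3), $M(p)\subseteq\mathcal O_k$ for the stated values of $k$. The Galois group over $M(p)$ of the minimal polynomial of $\alpha$ is a subgroup of $\Gamma$. If nontrivial, it has a cyclic quotient of prime order $q\le p$. Since $M(p)$ contains the $q$-th roots of unity, Kummer theory says that the corresponding extension is generated by a $q$-th root. This contradicts the definition of $M(p)$. Hence $\alpha\in M(p)$. ∎

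## 5. A mechanism for sums of rational functions

Theorems 2 and 3 use the same mechanism. Let $K$ be one of the fields $K_j$, and write $\langle P,Q\rangle=\operatorname{Re}(\bar PQ)$. Reflection in $a=\{P:\langle\nu,P\rangle=h\}$ is
$$F_a(P)=(2h\nu-\nu^2\bar P)/|\nu|^2.$$
So, for $L=\{P:\langle\lambda,P\rangle=d\}$,
$$F_a(P)\in L\iff 2h\langle\lambda,\nu\rangle-d|\nu|^2=\langle\lambda P,\nu^2\rangle.\tag{1}$$

Fix $\omega=\xi+i\eta\in K(i)$ with $\eta>0$. Fix also $h\in K[x]$ of degree $1$ or $2$ with $h(\omega)\ne0$. For real $x$, and for real polynomials $q$ of degree at most $2$, put
$$a_x=\{P:\langle x-\omega,P\rangle=h(x)\},\qquad N(x)=(x-\xi)^2+\eta^2,$$
$$\tau(q)=\tfrac12\big(q(\xi+\eta)+q(\xi-\eta)\big).$$
As $\zeta$ ranges over $\mathbb C$, the polynomials $\langle\zeta,x-\omega\rangle$ range over all real polynomials of degree at most $1$. The polynomials $\langle\zeta,(x-\omega)^2\rangle$ range over $\ker\tau$. Evaluated as polynomials at $x=\omega$, they give respectively
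$$i\eta\zeta\qquad\text{and}\qquad-2\eta^2\zeta.\tag{2}$$

Call a nonzero function $t=q/c\in K(x)$, with $q,c$ coprime, *admissible* if either

- **(A)** $q\in\ker\tau$, $\deg c\ge2$, and $c=hm-dN$ for some $d\in K$ and nonzero $m\in K[x]$ of degree at most $1$; or
- **(B)** $c=h$ has degree $1$, and $\deg q\le1$.

To such a function attach the vector
$$e(t)=\frac{h(\omega)}{i\eta}\,t(\omega).\tag{3}$$
A line missing $0$ is written $b_\beta=\{P:\langle\beta,P\rangle=1\}$.

**Lemma 6.** *The alignments below can be chosen over $K$.*

1. *If $\deg h=2$, the lines $a_x$ are exactly the solutions of one alignment of type* (iii). *If $\deg h=1$, they are exactly the nonvertical solutions of one alignment of type* (i).
2. *Let $t=q/c$ be admissible and $e=e(t)$. There is an alignment which, for the creases $a_x$ and $b_\beta$, says*
$$\langle\beta,e\rangle\ne0,\qquad c(x)\langle\beta,e\rangle=q(x).$$
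*If the second crease passes through $0$, this alignment forces $c(x)=0$.*
3. *Every nonsingular conic over $K$ through $0$ in the $\beta$-plane expresses an alignment of type* (iii) *for $b_\beta$.*

*Proof.* (1) If $\deg h=1$, write $h=\langle P,x-\omega\rangle$ and use the point $P$.

Suppose $\deg h=2$. Since $\tau(N)=2\eta^2\ne0$, we can write
$$-2\eta h=dN+\langle iP,(x-\omega)^2\rangle.$$
Apply equation (1) with $\lambda=i$. Its nonvertical solutions are the $a_x$. A vertical solution would force $d+\langle iP,1\rangle=0$, but this is the leading coefficient of $-2\eta h$.

(2) In case (A), define $\lambda$ and $e$ by $2\langle\lambda,x-\omega\rangle=m$ and $\langle\lambda e,(x-\omega)^2\rangle=q$. Use the alignment $F_a(b\cap\mathbb Re)\in L$. Since $b_\beta\cap\mathbb Re=e/\langle\beta,e\rangle$, both assertions follow from equation (1).

In case (B), define $e$ by $\langle e,x-\omega\rangle=q$, and use $a\cap\mathbb Re=b\cap\mathbb Re$. In both cases, (2) shows that $e$ is the vector (3).

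(3) With $\nu=\beta$ and $h=1$, equation (1) reads
$$2\langle\lambda,\beta\rangle=d|\beta|^2+\langle\lambda P,\beta^2\rangle.$$
The left side is an arbitrary nonzero linear form. Given $\lambda$, the right side is an arbitrary quadratic form. ∎

**Proposition 7.** *Let $k\ge2$, and let $t_1,\dots,t_k$ be admissible functions whose denominators have no common zero. Put $S_j=t_1+\dots+t_j$. Let $Q=0$ be a nonsingular conic over $K$ through the origin, and let $x_0$ be a simple real zero of $Q(S_{k-1},t_k)$. Suppose that, for $1\le j<k$:*

- (a) *$S_j(x_0)$ and $t_{j+1}(x_0)$ are finite and nonzero;*
- (b) *$S_j(\omega)$ and $t_{j+1}(\omega)$ are linearly independent over $\mathbb R$.*

*Then a regular $k$-fold operation over $K$ constructs $a_{x_0}$, and hence $x_0$.*

*Proof.* Put $e_j=e(t_j)$ and $g_j=e_1+\dots+e_j$. By (3) and (b), the vectors $g_j,e_{j+1}$ form a basis of the plane. Impose the following $2k$ alignments on creases $a,b_1,\dots,b_{k-1}$:

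- the alignment of Lemma 6(1) on $a$;
- the alignment for $t_1$ on $(a,b_1)$;
- for $1\le j<k$, the alignment for $t_{j+1}$ on $(a,b_j)$;
- for $2\le j<k$, the alignment $b_{j-1}\cap\mathbb Rg_j=b_j\cap\mathbb Rg_j$;
- the alignment $Q(\langle\beta,g_{k-1}\rangle,\langle\beta,e_k\rangle)=0$ on $b_{k-1}$.

Consider a solution with $a=a_x$. If one $b_j$ passes through $0$, they all do. Then all the denominators vanish at $x$, which is excluded. So $b_j=b_{\beta_j}$ for some $\beta_j$. No denominator vanishes at $x$, by coprimality and Lemma 6(2). Induction on $j$ gives
$$\langle\beta_j,g_j\rangle=S_j(x),\qquad\langle\beta_j,e_{j+1}\rangle=t_{j+1}(x).\tag{4}$$
Thus $x$ determines all the creases, and the last alignment says $Q(S_{k-1}(x),t_k(x))=0$. This has finitely many solutions.

When $\deg h=1$, the crease $a$ may also be the vertical line of its pencil. Read the equations homogeneously at $x=\infty$. The denominators have full degree, so this adds at most one solution.

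By (a), equations (4) at $x_0$ define a solution in which all the required intersections exist. The first alignment cuts out the smooth curve $\{a_x\}$. The middle alignments form a nonsingular block triangular linear system in the $\beta_j$. After elimination, the last equation has a simple zero. So the Jacobian is nonzero. Finally, $a_{x_0}$ has slope $(x_0-\xi)/\eta$. ∎

## 6. Two folds solve degree ten

We prove Theorem 2, with $K=K_k$. The plan is to move every equation close to one fixed polynomial,
$$f_*(y)=y^4(y^2-3)^2(y^2-4)=\big(y(y^2-1)(y^2-4)\big)^2+4y^2(y^2-4).\tag{5}$$
The reality and nondegeneracy conditions then need checking only at $f_*$.

**Step 1: reduction.** Let $\alpha$ be the given real root. Multiply its minimal polynomial by linear factors to obtain a separable $g\in K[z]$ of degree $10$. Then $g$ has a second real root $\alpha'$. Its other eight roots form four pairs, each consisting of two real roots or two conjugate roots.

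By interpolation, some real polynomial $\psi$ sends $\alpha$ to $2$, sends $\alpha'$ to $-2$, and sends the four pairs to $0,0,\sqrt3,-\sqrt3$. Perturb $\psi$ so that it has rational coefficients and distinct values on the roots of $g$. Then
$$f(y)=\prod_{g(z)=0}(y-\psi(z))\in K[y]$$
is separable and as close to $f_*$ as we wish. Its root $y_0=\psi(\alpha)$ is close to $2$. Also $\alpha\in K(y_0)$, because $\gcd(g,\psi-y_0)=z-\alpha$. It suffices to construct $y_0$.

Below, $\approx$ gives the limit of a quantity as $f\to f_*$.

**Step 2: a conic.** Write $f=U^2+W$, with $U$ monic of degree $5$ and $\deg W\le4$. The coefficients of $U$ and $W$ are polynomials over $\mathbb Q$ in those of $f$, and their limits are shown in (5).

Let $w$ be the monic quadratic whose roots are the two roots of $W$ near $0$. It is real, and single folds solve quartics, so $w\in K[y]$. Write
$$W=w(Aw-16\ell),\qquad A\in K,\quad\deg\ell\le1.$$
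Then $(w,A,\ell)\approx(y^2,4,1)$.

For a parameter $s$, the remainder of $U$ modulo $w-s\ell$ has coefficients of degree at most $4$ in $s$. It is a scalar multiple of $\ell$ exactly when a $2\times2$ determinant vanishes. This determinant has degree at most $4$ in $s$, and at $f_*$ it is $\pm(s-1)(s-4)$. So it has a real root $s\approx1$, and $s\in K$.

For this $s$, put $D=w-s\ell$ and write $U=DH+\mu\ell$, with $\mu\in K$. Then
$$D\approx y^2-1,\qquad H\approx y^3-4y,\qquad\mu\approx0.$$
Dividing $f=U^2+W$ by $D^2$ gives $f/D^2=\Phi(\ell/D,H)$, where
$$\Phi(u,v)=(v+\mu u)^2+(1+su)\big(A(1+su)-16u\big)\approx v^2+4(1+u)(1-3u).$$
The conic $\Phi=0$ is nonsingular, since its limit is.

**Step 3: moving the origin.** Choose $v_0\approx-\sqrt3$ with $\Phi(\frac12,v_0)=0$. Then choose $\sigma\approx\sqrt3$ with $H(\sigma)=v_0$. Both limits are simple real roots, of a quadratic and a cubic respectively, so $v_0,\sigma$ exist and lie in $K$.

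Substitute $y=\sigma(1+1/x)$ and put
$$t_1=\frac\ell D-\frac12=\frac{q_1}{c_1},\qquad t_2=H-v_0=\frac{q_2}{c_2},\qquad c_1=x^2D,\quad c_2=x^3.$$
Both numerators have degree at most $2$. For $q_2$ this uses $H(\sigma)=v_0$. Direct substitution gives
$$q_1\approx-\tfrac32(2x+1),\qquad c_1\approx2x^2+6x+3,\qquad q_2\approx\sqrt3\,(5x^2+9x+3).$$
In particular, the pairs $(q_1,c_1)$, $(q_2,c_2)$ and $(c_1,c_2)$ are coprime.

Let $Q(X,Y)=\Phi(X+\frac12,Y+v_0)$, so that $Q(0,0)=0$. The number $x_0=\sigma/(y_0-\sigma)$ is a simple zero of $Q(t_1,t_2)=f/D^2$. Moreover $t_1(x_0)\approx-\frac16$ and $t_2(x_0)\approx\sqrt3$. This gives condition (a) of Proposition 7.

**Step 4: choosing $\omega$.** The equations $\tau(q_1)=\tau(q_2)=0$ are linear in $\xi$ and $\xi^2+\eta^2$. In the limit they are nonsingular, with solution $\xi=-\frac12$ and $\eta^2=\frac1{20}$. So they determine $\omega\in K(i)$ with $\eta>0$.

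In the limit, put $\delta=2\omega+1$, so that $\delta^2=-\frac15$. The limiting values at $\omega$ are
$$c_1=2\delta+\tfrac25,\qquad c_2=\tfrac1{20}(7\delta-1),\qquad q_1=-\tfrac32\delta,\qquad q_2=\sqrt3\,(2\delta-\tfrac12).$$
Consequently
$$q_1c_2=\tfrac3{40}(\delta+\tfrac75),\qquad q_2c_1=-\tfrac{\sqrt3}5(\delta+5).$$
Since $\delta$ is purely imaginary, both $c_2(\omega)/c_1(\omega)$ and $t_1(\omega)/t_2(\omega)$ are nonreal. This persists near $f_*$ and gives condition (b).

**Step 5: choosing $h$.** Let $m\in K[x]$ have degree at most $1$ and satisfy $m(\omega)=c_2(\omega)/c_1(\omega)$. This value is nonreal, so $\deg m=1$.

The polynomial $N$ divides $c_2-c_1m$. The quotient has degree at most $1$, so it equals $d_1m-d_2$ for some $d_1,d_2\in K$. Put $h=c_1+d_1N$. Then
$$c_1=h-d_1N,\qquad c_2=hm-d_2N.$$
We have $\deg h=2$ because $\deg c_2=3$, and $h(\omega)=c_1(\omega)\ne0$. So $t_1$ and $t_2$ are admissible of type (A).

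Proposition 7 now constructs $x_0$ by one two-fold operation, with two alignments of type (iii) and two of type (v). This gives $y_0$, and hence $\alpha$. Every preparatory equation had degree at most $4$. ∎

## 7. Degree $4k-2$

We prove Theorem 3. The case $k=1$ is known. Fix $k\ge2$ and let $K=K_{k'}$ with $k'\ge k$. We show that if $K$ contains the real roots of its polynomials of degree at most $2k-1$, then the same holds up to degree $4k-2$. The theorem follows by induction, since cubics are solvable and $2k-1\le4(k-1)-2$ for $k\ge3$.

We use the **Hermite–Biehler theorem** [7, Chapter XV]: if all roots of a real polynomial $E(z^2)+zG(z^2)$ have negative real part, then the roots of $E$ and $G$ are real, negative, simple and strictly interlacing. The idea of translating a polynomial to exploit such real roots appears in Eve's work on polynomial evaluation [6].

**Step 1: partial fractions.** Multiply the minimal polynomial of the given real root by linear factors, and translate by a rational number. We may then assume that the root $\alpha$ is a simple root of
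$$f(z)=E(z^2)+zG(z^2)\in K[z],$$
where $f$ has degree $4k-2$ and all its roots have negative real part. Here $\deg E=2k-1$ and $\deg G=2k-2$. By hypothesis, all roots of $E$ and $G$ lie in $K$.

Let $\rho<0$ be the largest root of $E$, and put
$$h=x-\rho,\qquad u=\frac1h,\qquad R=-\frac E{hG},\qquad x_0=\alpha^2>0.$$
Then $R(x_0)=\alpha/h(x_0)\ne0$, and
$$R^2-u-\rho u^2=\frac{E^2-xG^2}{h^2G^2}.\tag{6}$$
At $x=z^2$ the numerator is $f(z)f(-z)$. Since $\alpha\ne0$ is a simple root of $f$ and $f(-\alpha)\ne0$, the function (6) has a simple zero at $x_0$.

The roots of $E/h$ and $G$ still interlace. So the $2k-2$ poles of $R$ are simple, with residues of one sign. Grouping them in pairs gives
$$R=\gamma_0+\sum_{j=1}^{k-1}\frac{A_j}{c_j}$$
over $K$. Here $\gamma_0$ is constant, each $c_j$ is a monic quadratic with two distinct real roots, and $A_j$ has degree at most $1$ and is coprime to $c_j$.

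**Step 2: choosing $\omega$.** For $1\le j<k$ define
$$\gamma_j=\frac{\tau(A_j)}{\tau(c_j)}=\frac{A_j(\xi)}{c_j(\xi)+\eta^2},\qquad t_j=\frac{A_j}{c_j}-\gamma_j.$$
Put $\gamma=\gamma_0+\dots+\gamma_{k-1}$, so that $S_{k-1}=R-\gamma$.

Each $t_j$, when defined, is admissible of type (A). Its numerator lies in $\ker\tau$ by construction. Also $c_j=hm-dN$ with $d=-c_j(\rho)/N(\rho)$, and $m\ne0$ because $N$ has no real roots.

Consider the following rational functions of $(\xi,\eta)$:
$$t_j(x_0),\ \ S_j(x_0)\quad(1\le j<k),\qquad\operatorname{Im}\big(S_{j-1}(\omega)\overline{t_j(\omega)}\big)\quad(2\le j<k).\tag{7}$$
None is identically zero. To see this, let $\omega$ approach a general point of the semicircle $c_j(\xi)+\eta^2=0$, $\eta>0$. Then $\gamma_j$ is unbounded, while the other $\gamma_i$ stay bounded. Also $\operatorname{Im}S_{j-1}(\omega)$ has a nonzero limit for $j\ge2$, because the residues have one sign. So each function in (7) with index $j$ is unbounded.

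When $\xi$ tends to a real zero of $R$ and $\eta\to0$, we have $\gamma\to0$. Hence $|\gamma|<|R(x_0)|$ on a nonempty open subset of the upper half-plane. Choose $\omega\in\mathbb Q(i)$ in this subset so that all the functions (7) are defined and nonzero.

**Step 3: the last function.** By (6), the concave quadratic $T+\rho T^2$ takes the value $R(x_0)^2>\gamma^2$ at $T=u(x_0)$. So the equation
$$u_0+\rho u_0^2=\gamma^2$$
has two distinct roots in $K$, neither equal to $u(x_0)$.

Since $S_{k-1}(\omega)$ is nonreal, at most one of these roots makes $u(\omega)-u_0$ a real multiple of $S_{k-1}(\omega)$. Choose a root that does not, and put $t_k=u-u_0$. This function is admissible of type (B), and its denominator $h$ is coprime to $c_1$.

Conditions (a) and (b) of Proposition 7 now hold. The conic
$$Q(X,Y)=(X+\gamma)^2-(Y+u_0)-\rho(Y+u_0)^2=0$$
is nonsingular and passes through the origin, and $Q(S_{k-1},t_k)$ is the function (6). So $k$ folds construct $x_0$, and $\alpha=-\sqrt{x_0}$ lies in $K$. ∎

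## 8. What remains open

Theorem 1 gives the exact order of growth, but leaves the leading constant between $1/6$ and $1$. Theorems 2 and 3, like the results they improve, concern real roots of real polynomials, and I do not claim that their degree bounds are optimal. The next case for two folds is degree $11$, which would give the regular $23$-gon.
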